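\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}^0}
\newcommand{\cM}{\mathcal{M}^0}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}

\begin{document}
\title[Parabolic Higgs bundles and indecomposable bundles]
{Moduli Spaces of Parabolic Higgs Bundles and Indecomposable Bundles in Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boden and Yokogawa on the topology of
the moduli space of rank two parabolic Higgs bundles. Serre duality matches the
fixed points of the $\CC^*$ action with the indecomposable quasi-parabolic
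bundles, whose definition involves no weights. This shows that the Betti numbers
are the same for all generic weights, and it reduces connectedness, simple
connectedness and the Poincar\'e polynomial to convenient choices of weights.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective complex curve with marked points. By the theorem
of Mehta and Seshadri \cite{ms}, parabolic bundles on $X$ describe the unitary
representations of the fundamental group of the punctured curve, the weights
$\alpha$ recording the holonomy about the punctures. Simpson \cite{simpson},
extending work of Hitchin \cite{hitchin}, reached non-unitary representations by
adding a Higgs field with simple poles. In rank two, with fixed determinant and
generic weights, one has a moduli space $\cM_\alpha$ of parabolic bundles inside
a moduli space $\cN_\alpha$ of parabolic Higgs bundles.

The topology of $\cM_\alpha$ changes with $\alpha$, and in genus zero this space
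may even disappear. Boden and Yokogawa \cite[Theorem 4.2]{by} proved that the
Betti numbers of $\cN_\alpha$ nevertheless stay the same, and that $\cN_\alpha$
is connected, simply connected and, in positive dimension, noncompact. They also
found its Poincar\'e polynomial. Nasatyr and Steer \cite{ns} have parallel
results for orbifolds. The proof in \cite{by} crosses the walls in the space of
weights one at a time. A residue computation cancels the change in $\cM_\alpha$,
known from \cite{bh}, against the change in the other critical sets of Hitchin's
Morse function. The chambers where $\cM_\alpha$ is empty are classified and
treated separately.

The independence of $\alpha$ has since been explained in three ways. Nakajima
\cite{nakajima} placed the moduli spaces in a family and showed that they are
diffeomorphic. A cohomological form of such deformation arguments is given in
\cite[\S1.3]{hrv}, and a recent treatment in higher rank, using varying residues
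and the properness of the Hitchin map, in \cite{dfy}. Thaddeus \cite{thaddeus}
described each wall crossing as an exchange of dual projective bundles, from
which the equality of Betti numbers follows \cite[Proposition 2.1]{ggm}. Finally,
Schiffmann \cite{schiffmann}, following Crawley-Boevey and Van den Bergh
\cite{cbvdb}, showed that over a finite field the count of stable Higgs bundles
is, up to a power of $q$, the count of geometrically indecomposable bundles. See
\cite{mozs} for another proof and \cite{dgt,mellit} for parabolic versions.

Our proof is closest in spirit to the last of these. The observation is that in
rank two the indecomposable bundles can be seen directly, over $\CC$, as the
fixed points of the $\CC^*$ action on $\cN_\alpha$. A fixed point is either a
stable bundle, or a destabilizing line bundle together with a nonzero Higgs field
up to scale. An indecomposable bundle is either a stable bundle, or a
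destabilizing line bundle together with a nonzero extension class up to scale.
The Higgs fields and the extension classes lie in Serre dual vector spaces. Hence
the fixed sets for any two generic weights can be cut into the same pieces. This
one fact controls both the Betti numbers and the fundamental group.

Thus we cross no walls, and we need neither a deformation of the moduli space,
nor the properness of the Hitchin map or of a Morse function, nor finite fields.
The theorem is proved without computing the cohomology of any fixed component,
and the weights with $\cM_\alpha=\emptyset$ require no separate treatment. The
argument is special to rank two, and it does not give Nakajima's diffeomorphism.

Here is the plan. In \S2.1 we fix notation, and in \S2.2 we state the general
facts about varieties that we use. The indecomposable bundles and the fixed
points are listed in \S3.1 and matched in \S3.2. The theorem is proved in \S4.1,
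and the Poincar\'e polynomial is recovered in \S4.2.

Several ingredients are borrowed. The list of fixed points and the use of the
symplectic form in Lemma \ref{lem:reverse} go back to \cite{hitchin} and appear
in \cite{by}. The description of the limits in Lemma \ref{lem:fixed} is the
parabolic form of a result of Hausel \cite{hausel}, and Lemma \ref{lem:unirat} is
a classical argument. We include proofs of all of them. What we have not found
elsewhere is the direct matching in Proposition \ref{prop:match} and the
deduction of the theorem from it.

\section{Definitions and Background}
\subsection{The moduli spaces}
Let $X$ have genus $g$ and canonical bundle $K$, and let $D=p_1+\cdots+p_n$ be a
reduced divisor with $n\geq1$. Put
$$m=3g-3+n,\qquad \nu=2g-2+n.$$
Fix a line bundle $\Lambda$. In \cite{by} it has degree $-n$, but we allow any
degree. Varieties are reduced, and may be empty or have components of different
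dimensions. We write $P_t$ for the Poincar\'e polynomial.

\begin{defn}
A quasi-parabolic bundle is a rank two bundle $E$ with $\det E\simeq\Lambda$,
together with a line $\ell_i\subset E_{p_i}$ for each $i$. It is decomposable if
it is a sum of line bundles $L\oplus M$ with each $\ell_i$ equal to $L_{p_i}$ or
$M_{p_i}$. A Higgs field is a trace-free map $\Phi:E\to E\otimes K(D)$ whose
residue at $p_i$ kills $\ell_i$ and has image in $\ell_i$.
\end{defn}

The weights at $p_i$ are $\alpha_i$ and $1-\alpha_i$, where $0<\alpha_i<\frac12$.
A line subbundle $L\subset E$ has {\it type} $(d,e)$, where $d=\deg L$ and
$e_i=\dim(L_{p_i}\cap\ell_i)\in\{0,1\}$. Set $|e|=\sum e_i$ and
$$\delta_\alpha(d,e)=\pardeg L-\pardeg E/L
 =2d-\deg\Lambda+\sum_{i=1}^n(2e_i-1)(1-2\alpha_i).$$
We always take $\alpha$ {\it generic}, meaning that $\delta_\alpha$ vanishes on
no type. Equivalently, stability and semistability agree. Generic weights are
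dense. A type, or a subbundle of that type, is {\it positive} if
$\delta_\alpha(d,e)>0$. Then $E$ is {\it stable} if it has no positive subbundle,
and $(E,\Phi)$ is {\it stable} if it has no positive $\Phi$-invariant subbundle.

We use only the following facts from the construction of the moduli spaces
\cite{ms,konno,yoko1,yoko2}. Stability is an open condition. The stable pairs
$(E,\Phi)$ have a coarse moduli space $\cN_\alpha$, which is smooth and
quasi-projective of pure dimension $2m$. The locus $\cM_\alpha$ where $\Phi=0$ is
projective. The group $\CC^*$ acts algebraically by
$\lambda\cdot(E,\Phi)=(E,\lambda\Phi)$, and there is a holomorphic symplectic
form $\omega$ with $\lambda^*\omega=\lambda\omega$. We denote the fixed set by
$\cF_\alpha$.

If $g=0$ and $n\leq2$, then $m<0$ and every $\cN_\alpha$ is empty. We exclude
this case from now on, so that $m\geq0$ and $\nu\geq1$.

\subsection{Torus actions and constructible bijections}
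The next theorem is the decomposition of Bia{\l}ynicki-Birula \cite{bb}, in the
form given in \cite[\S\S1.2--1.3]{hrv}.

\begin{thm}\label{thm:bb}
Let $\CC^*$ act on a smooth quasi-projective variety $Y$. Suppose that the fixed
set is projective and that $\lim_{\lambda\to0}\lambda\cdot y$ exists for all $y$.
Then each component $F$ of the fixed set is smooth, and the points with limit in
$F$ form a locally closed subvariety $Y_F$, which is a bundle of affine spaces
over $F$. Its codimension $c_F$ is the dimension of the negative weight space in
$T_yY$ for $y\in F$, and $P_t(Y)=\sum_F t^{2c_F}P_t(F)$.
\end{thm}

We also use Serre's theorem that a smooth, irreducible, unirational complex
projective variety is simply connected \cite{serre}, and the following standard
fact.

\begin{lem}\label{lem:cut}
Suppose there is a bijection with constructible graph between smooth projective
varieties $Y$ and $Y'$. Then $P_t(Y)=P_t(Y')$, and each component of maximal
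dimension of $Y$ is birational to one of $Y'$.
\end{lem}
\begin{proof}
An injective morphism of complex varieties is an embedding on a dense open
subset. By noetherian induction, we can therefore cut the graph into finitely
many irreducible, locally closed pieces on which both projections are embeddings.
So $Y$ and $Y'$ are disjoint unions of the same pieces. The pieces of maximal
dimension give the second claim. The first holds because $P_t$ extends from
smooth projective varieties to an invariant of all varieties which is additive
over such decompositions, the virtual Poincar\'e polynomial \cite[\S4.5]{fulton}.
\end{proof}

\section{An Algebraic Description of the Fixed Set}
\subsection{Indecomposable bundles and fixed points}
Given a type $(d,e)$ and $L\in\Pic^dX$, put $M=\Lambda\otimes L^{-1}$. Give
$L\oplus M$ the lines $\ell_i=L_{p_i}$ if $e_i=1$ and $\ell_i=M_{p_i}$ if
$e_i=0$. Consider the line bundles
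$$A_{L,e}=L^{-1}\otimes M\otimes K\bigl({\textstyle\sum}(1-e_i)p_i\bigr),\qquad
B_{L,e}=M^{-1}\otimes L\bigl(-{\textstyle\sum}(1-e_i)p_i\bigr).$$
A section $\phi$ of $A_{L,e}$ defines a Higgs bundle
$$H(L,e,\phi)=\left(L\oplus M,\begin{pmatrix}0&0\\ \phi&0\end{pmatrix}\right).$$
The local sections of $B_{L,e}$ are the maps $u:M\to L$ for which
$\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$ preserves the lines
$\ell_i$. A quasi-parabolic bundle containing $L$ with type $(d,e)$ is locally
isomorphic to $L\oplus M$, with transition matrices of this form. Such extensions
are thus classified by $\xi\in H^1(B_{L,e})$, and we denote them by $E(L,e,\xi)$.
Since $A_{L,e}\otimes B_{L,e}=K$, Serre duality gives
\begin{equation}\label{eq:serre}
h^0(A_{L,e})=h^1(B_{L,e}).
\end{equation}

\begin{lem}\label{lem:indec}
The indecomposable quasi-parabolic bundles are
\begin{enumerate}
\item[(i)] the stable bundles $E$;
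\item[(ii)] the bundles $E(L,e,\xi)$ with $(d,e)$ positive and $\xi\neq0$.
\end{enumerate}
Two bundles in {\rm(ii)} are isomorphic if and only if they have the same $L$ and
$e$ and proportional classes $\xi$.
\end{lem}
\begin{proof}
If $L\neq L'$ are subbundles of $E$ of types $(d,e)$ and $(d',e')$, then the map
$L\otimes L'\to\Lambda$ is nonzero and vanishes at each $p_i$ with $e_i=e_i'=1$.
Hence
$$\delta_\alpha(d,e)+\delta_\alpha(d',e')\leq
2\bigl(d+d'-\deg\Lambda+{\textstyle\sum}e_ie_i'\bigr)\leq0.$$
So a bundle which is not stable has exactly one positive subbundle $L$. An
isomorphism must preserve $L$, and it acts on $L$ and $M$ by scalars. Therefore
such bundles are classified by $L$, $e$, and $\xi$ up to a nonzero factor. The
two summands of a decomposable bundle have opposite values of $\delta_\alpha$, so
one of them is positive. Thus the decomposable bundles are exactly the
$E(L,e,0)$ with $(d,e)$ positive.
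\end{proof}

\begin{lem}\label{lem:fixed}
Every point of $\cN_\alpha$ has a limit as $\lambda\to0$. The fixed points are
\begin{enumerate}
\item[(i)] the pairs $(E,0)$ with $E$ stable;
\item[(ii)] the pairs $H(L,e,\phi)$ with $(d,e)$ positive and $\phi\neq0$.
\end{enumerate}
Two pairs in {\rm(ii)} are isomorphic if and only if they have the same $L$ and
$e$ and proportional sections $\phi$.
\end{lem}
\begin{proof}
A pair in (ii) is stable, because its only invariant line subbundle is $M$. The
last assertion follows as before from the uniqueness of the positive subbundle,
and it shows that these pairs are fixed. A fixed point is its own limit, so it
remains to see that each stable pair $(E,\Phi)$ has a limit on the list.

If $E$ is stable, the limit is $(E,0)$. Otherwise $E=E(L,e,\xi)$ with $(d,e)$
positive, and $\Phi$ induces a map $\phi:L\to M\otimes K(D)$. This is nonzero by
stability, and it lies in $H^0(A_{L,e})$ by the condition on residues. In local
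splittings as above, write
$\Phi=\left(\begin{smallmatrix}a&b\\ \phi&-a\end{smallmatrix}\right)$.
After conjugation by $\operatorname{diag}(\lambda,1)$, the transition matrices
and the Higgs field of $(E,\lambda\Phi)$ become
$$\begin{pmatrix}1&\lambda u\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}\lambda a&\lambda^2b\\ \phi&-\lambda a\end{pmatrix}.$$
This family extends to $\lambda=0$, where it is $H(L,e,\phi)$.
\end{proof}

The degree of $A_{L,e}$ is
$$h_{d,e}=\nu-|e|-(2d-\deg\Lambda).$$
Call a type {\it admissible} if it is positive and $h_{d,e}\geq0$. These
conditions bound $d$ from both sides, so there are finitely many admissible
types. For each of them, the pairs $(L,Z)$ with $L\in\Pic^dX$ and
$Z\in|A_{L,e}|$ form a $2^{2g}$-sheeted covering $\widetilde S^{h_{d,e}}X$ of the
symmetric product $S^{h_{d,e}}X$. Choosing an equation $\phi$ for $Z$, locally on
this covering, we obtain from Lemma \ref{lem:fixed} a bijective morphism
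\begin{equation}\label{eq:fixed}
\cM_\alpha\ \sqcup\coprod_{(d,e)\text{ admissible}}\widetilde S^{h_{d,e}}X
\longrightarrow\cF_\alpha .
\end{equation}
Its source is projective. Hence it is a homeomorphism, $\cF_\alpha$ is
projective, and Theorem \ref{thm:bb} applies to $\cN_\alpha$.

\subsection{Comparing two weights}
By (\ref{eq:serre}), the lists in Lemmas \ref{lem:indec} and \ref{lem:fixed}
match. We check that the matching can be made algebraically.

\begin{lem}\label{lem:unirat}
There is a family of stable bundles, parametrized by a Zariski open subset $U$ of
a vector space, in which every stable bundle occurs. In particular, $\cM_\alpha$
is either empty or irreducible and unirational.
\end{lem}
\begin{proof}
The quotient line bundles of stable bundles have degrees bounded below. So for a
fixed line bundle $L$ of sufficiently negative degree,
$H^1(E\otimes L^{-1}(-x))=0$ for all stable $E$ and all $x\in X$, by Serre
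duality. Then $E\otimes L^{-1}$ is globally generated, and a general section is
nowhere zero and avoids the lines $\ell_i$. Thus $E\simeq E(L,0,\xi)$ for some
$\xi$. Take for $U$ the stable locus in $H^1(B_{L,0})$.
\end{proof}

\begin{prop}\label{prop:match}
For any generic $\alpha$ and $\alpha'$, there is a bijection
$\cF_\alpha\to\cF_{\alpha'}$ with constructible graph.
\end{prop}
\begin{proof}
For each admissible type, cut $\Pic^dX$ into finitely many locally closed affine
subvarieties $J$ on which the number $r$ given by (\ref{eq:serre}) is constant.
With the help of a Poincar\'e bundle, the spaces $H^0(A_{L,e})$ and
$H^1(B_{L,e})$ form two vector bundles of rank $r$ over $J$. After further
cutting, they have frames $\phi_1,\dots,\phi_r$ and $\xi_1,\dots,\xi_r$. To a
point $(L,c)$ of $J\times(\CC^r\setminus0)$ we attach the bundle and the fixed
point
$$E\bigl(L,e,{\textstyle\sum}c_j\xi_j\bigr)\qquad\text{and}\qquad
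H\bigl(L,e,{\textstyle\sum}c_j\phi_j\bigr).$$
Both vary in algebraic families; for the first, note that the $\xi_j$ lift to
classes on $J\times X$ because $J$ is affine. To a point of $U$ we attach its
bundle $E$ and the fixed point $(E,0)$.

Let $T$ be the disjoint union of $U$ and all the $J\times(\CC^r\setminus0)$. We
have constructed a family of bundles $(E_s)_{s\in T}$ and a morphism
$f:T\to\cF_\alpha$. By Lemmas \ref{lem:indec} and \ref{lem:fixed}, the bundles in
the family are exactly the indecomposable ones, $f$ is onto, and
$$f(s_1)=f(s_2)\ \Longleftrightarrow\ E_{s_1}\simeq E_{s_2}.$$
Construct $T'$, $E'$ and $f'$ in the same way from $\alpha'$. Indecomposability
does not involve the weights, so
$$\{(f(s),f'(s'))\mid E_s\simeq E'_{s'}\}\subset\cF_\alpha\times\cF_{\alpha'}$$
is the graph of a bijection. It is the image of the scheme of isomorphisms
between the two families, which is of finite type over $T\times T'$. By
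Chevalley's theorem it is constructible.
\end{proof}

\section{The Topology of $\cN_\alpha$ in Rank Two}
\subsection{The theorem of Boden and Yokogawa}
The Betti numbers of $\cN_\alpha$ are those of its fixed set, read backwards.

\begin{lem}\label{lem:reverse}
Each component $F$ of $\cF_\alpha$ has $c_F=m-\dim F$, and
$$P_t(\cN_\alpha)=t^{2m}P_{1/t}(\cF_\alpha).$$
In particular $\dim F\leq m$, and $b_0(\cN_\alpha)$ is the number of $F$ of
dimension $m$.
\end{lem}
\begin{proof}
On the tangent space at a fixed point, $\omega$ pairs weight $k$ perfectly with
weight $1-k$. So the weights $k\leq0$ account for half the dimension, that is,
$c_F+\dim F=m$. Now apply Theorem \ref{thm:bb} and Poincar\'e duality on each
$F$.
\end{proof}

\begin{thm}[Boden--Yokogawa]\label{thm:main}
Let $\alpha$ be generic, and assume $n\geq3$ if $g=0$.
\begin{itemize}
\item[(a)] The space $\cN_\alpha$ is noncompact unless $(g,n)=(0,3)$.
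\item[(b)] Its Betti numbers are independent of $\alpha$.
\item[(c)] It is nonempty, connected and simply connected.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition \ref{prop:match} and Lemma \ref{lem:cut}, $P_t(\cF_\alpha)$ is
independent of $\alpha$. With Lemma \ref{lem:reverse}, this proves (b).

For the rest, add the definitions of $\delta_\alpha$ and $h_{d,e}$ to get
\begin{equation}\label{eq:sum}
\delta_\alpha(d,e)+h_{d,e}
=\nu-\sum_{e_i=1}2\alpha_i-\sum_{e_i=0}(1-2\alpha_i).
\end{equation}
Since $n\geq1$, some type has $h_{d,e}=0$. It is admissible for any $\alpha$
making the two sums small. So $\cN_\alpha$ is nonempty for such $\alpha$, and by
(b) for all generic $\alpha$. It is an oriented manifold of real dimension $4m$,
and by Lemma \ref{lem:reverse} its Betti numbers vanish above degree $2m$. It is
therefore noncompact when $m>0$, which is (a).

Now choose a generic $\gamma$ near $(\frac14,\dots,\frac14)$. For this weight the
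right side of (\ref{eq:sum}) is near $\nu-\frac n2=m-\frac\nu2$, so every
admissible type has $h_{d,e}<m$. But $\cF_\gamma$ has a component of dimension
$m$, since $\cN_\gamma\neq\emptyset$. By (\ref{eq:fixed}) and Lemma
\ref{lem:unirat}, the only such component is $\cM_\gamma$, and it is unirational.
Hence $b_0(\cN_\gamma)=1$, and by (b) every $\cN_\alpha$ is connected.

Let $F$ be the component of $\cF_\alpha$ of dimension $m$. By Proposition
\ref{prop:match} and Lemma \ref{lem:cut} it is birational to $\cM_\gamma$, so it
is simply connected by Serre's theorem. As $c_F=0$, the points with limit in $F$
form a Zariski open subset of $\cN_\alpha$. This subset is a bundle of affine
spaces over $F$, hence simply connected. Its complement has real codimension at
least two, so every loop in $\cN_\alpha$ can be moved into it. This proves (c).
\end{proof}

\subsection{The Poincar\'e polynomial}
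We finish by recovering the formula of \cite[\S4.4]{by}. This takes two classical
computations, which were not needed above. First, the moduli space $R$ of stable
rank two vector bundles with a fixed determinant of odd degree has
\begin{equation}\label{eq:newstead}
P_t(R)=\frac{(1+t^3)^{2g}-t^{2g}(1+t)^{2g}}{(1-t^2)(1-t^4)}
\end{equation}
by \cite{newstead,ab}. This includes $g=1$ and $g=0$, where $R$ is a point and is
empty, respectively. Second, by \cite{macdonald} and \cite[\S7]{hitchin},
$$G(x):=\sum_{h\geq0}P_{1/t}(\widetilde S^hX)\,x^h
=\frac{(1+x/t)^{2g}}{(1-x)(1-x/t^2)}+(2^{2g}-1)(1+x/t)^{2g-2}.$$
This too holds in every genus. Indeed, $H^*(\widetilde S^hX)$ is the sum, over
the $2^{2g}$ characters $\chi:\pi_1(X)\to\{\pm1\}$, of the $h$-th graded
symmetric powers of $H^*(X,\CC_\chi)$. For $\chi\neq1$ this last space has
dimension $2g-2$ and lies in degree one.

\begin{prop}
For every generic $\alpha$,
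\begin{align*}
P_t(\cN_\alpha)={}&\frac{(1+t^2)^{n-1}(1+t^3)^{2g}}{(1-t^2)^2}\\
&+2^{n-1}t^{2\nu}(1+t)^{2g}
\left(\frac{(2g-1)t^2-2gt}{(1-t^2)^2}-\frac{n-1}{2(1-t^2)}
+\frac{2^{2g}-1}{(1+t)^2}\right).
\end{align*}
\end{prop}
\begin{proof}
Consider the Hecke transformation which replaces $E$ by
$E'=\ker(E\to E_{p_1}/\ell_1)$ and $\ell_1$ by $\ker(E'_{p_1}\to E_{p_1})$. It
works in families, it preserves decomposability, and its square is
$E\mapsto E(-p_1)$. It thus identifies the indecomposable bundles of determinants
$\Lambda$ and $\Lambda(-p_1)$. Applying it to the family $(E_s)$ in the proof of
Proposition \ref{prop:match}, we see that both determinants give the same Betti
numbers. So we may assume that $\deg\Lambda$ is odd.

Choose $\alpha$ with $\sum(1-2\alpha_i)<1$. A type is then positive exactly when
the odd number $k=2d-\deg\Lambda$ is positive. Hence $\cM_\alpha$ is a fiber
product of $n$ projective line bundles over $R$, and it contributes
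$(1+t^2)^nP_t(R)$ to $P_t(\cN_\alpha)$. Since $h_{d,e}+|e|+(k-1)=\nu-1$, the other
terms of (\ref{eq:fixed}) contribute the coefficient of $x^{\nu-1}$ in
$t^{2m}G(x)(1+x)^n/(1-x^2)$, which is
$$\Res_{x=0}\ \frac{t^{2m}(1+x)^{n-1}G(x)}{x^\nu(1-x)}.$$
Fix $0<t<1$. The function is $O(x^{-2})$ at infinity, so this equals minus the
sum of its residues at $x=t^2$ and $x=1$. The pole at $t^2$ gives
$t^{2g}(1+t)^{2g}(1+t^2)^{n-1}/(1-t^2)^2$. By (\ref{eq:newstead}), adding this to
$(1+t^2)^nP_t(R)$ gives the first line of the formula. The pole at $1$ gives
$$\frac{2^{n-1}t^{2\nu}(1+t)^{2g}}{1-t^2}
\left(\frac{n-1}2+\frac{2g}{1+t}-\nu-\frac1{1-t^2}\right)
+2^{n-1}(2^{2g}-1)t^{2\nu}(1+t)^{2g-2},$$
which is the second line.
\end{proof}

\end{document}
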